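\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\DeclareMathOperator{\supp}{supp}

\title[Uniqueness for a semilinear wave equation]{An elementary uniqueness proof for an inverse boundary value problem for a semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hintz, Uhlmann and Zhai showed that the Neumann-to-Dirichlet map of a semilinear wave equation on a Lorentzian manifold determines the Taylor coefficients of the nonlinearity. We give a short proof in which every coefficient, including the quadratic one, is recovered by the same argument from one forward and one backward progressing wave. It uses neither microlocal analysis nor Gaussian beams. The assumptions on cut points and on the convexity of the boundary are not needed.
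\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a compact manifold with boundary, of dimension $n\geq2$, and equip $M=\R\times N$ with a smooth Lorentzian metric
\begin{equation}\label{metric}
g=-\beta(t,x')\,\dd t^2+\kappa(t,x'),\qquad x=(t,x'),
\end{equation}
where $\beta>0$ and each $\kappa(t,\cdot)$ is Riemannian. Fix $T>0$, put $\Omega=(0,T)\times N$ and $\Sigma=(0,T)\times\partial N$, and write $\nu$ for the outer unit normal. We study the problem
\begin{equation}\label{maineq}
\begin{aligned}
\square_gu+H(x,u)&=0&&\text{in }\Omega,\\
\partial_\nu u&=f&&\text{on }\Sigma,\\
u&=0&&\text{for }t<0.
\end{aligned}
\end{equation}
All functions are real valued. The nonlinearity $H(x,z)$ is smooth in $(x,z)$ for small $z$, and its Taylor series at $z=0$ has the form
\[
H(x,z)\sim\sum_{k=2}^\infty h_k(x)z^k.
\]
For small $f$, the Neumann-to-Dirichlet map is $\Lambda f=u|_\Sigma$. The question is whether $\Lambda$ determines the $h_k$ when $g$ is known.

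Hintz, Uhlmann and Zhai \cite{HUZ} answered it by the higher order linearization method of Kurylev, Lassas and Uhlmann \cite{KLU}. Interactions of three distorted plane waves give $h_3$ and $h_2^2$, interactions of four give $h_4$ and the sign of $h_2$, and a further argument gives the remaining coefficients. These steps rest on the symbol calculus for paired Lagrangian distributions and on the computations of Lassas, Uhlmann and Wang \cite{LUW}. A simpler proof with Gaussian beams is also given in \cite{HUZ}, but it requires $h_2$ to be known.

The quadratic term remains the main difficulty in later work on manifolds. Lassas, Liimatainen, Potenciano-Machado and Tyni \cite{LLPT2} removed the geometric assumptions of \cite{HUZ} for a single power $h_ku^k$ with $k\geq4$, using Dirichlet data. For source-to-solution maps, Lassas, Liimatainen, Pohjola and Tyni \cite{LLPoT} reached $h_2$ through a calculus of iterated Gaussian beam interactions, and Chen, Lu and Zhang \cite{CLZ} combined Gaussian beams with distorted plane waves. Both papers allow an unknown linear term, and both use the third and fourth linearizations to find $h_2$.

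The arguments closest to ours are set in Minkowski space. In \cite{LLPT1}, a power of a thin plane wave serves as an approximate delta function. Anttila and Tyni \cite{AT} use a single small parameter, two opposite plane pulses and a support theorem for the Radon transform to recover power type nonlinearities in the whole causal set of a convex domain. They name progressing waves \cite{Fr} as the natural substitute on a manifold, and point out that injectivity of the resulting integral transforms is open. We use such waves, and replace the inversion of a transform by a causality argument.

Write $p\leq q$ if $p=q$ or a future directed causal curve runs from $p$ to $q$, and let $J^+(p)=\{q:p\leq q\}$ and $J^-(q)=\{p:p\leq q\}$. The region accessible to the measurements is
\[
\U=\bigcup_{p,q\in\Sigma}J^+(p)\cap J^-(q)\subset M.
\]

\begin{theorem}\label{main}
Let $H^{(1)},H^{(2)}$ be nonlinearities as above, with Taylor coefficients $h_k^{(j)}$ and Neumann-to-Dirichlet maps $\Lambda^{(j)}$. Suppose that for every $f\in\mathcal C^\infty([0,T]\times\partial N)$ vanishing near $t=0$ we have $\Lambda^{(1)}(\epsilon f)=\Lambda^{(2)}(\epsilon f)$ for all sufficiently small $\epsilon>0$. Then
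\[
h_k^{(1)}=h_k^{(2)}\quad\text{in }\U\qquad\text{for all }k\geq2.
\]
\end{theorem}

This contains \cite[Theorem 1]{HUZ}, where in addition $n=3$, the boundary is null-convex, null geodesics in $\U$ have no cut points, and the maps agree on all small $\mathcal C^6$ data.\footnote{Compactness of $N$ and regularity of $H$ in $x$ are used tacitly in \cite[Sections 2 and 3]{HUZ}. For $n=3$ our proof differentiates $H$ at most three times in $x$.}

Here is the idea. If the coefficients of order less than $k$ agree, then $F=h_k^{(1)}-h_k^{(2)}$ satisfies $\int Fv^kw=0$ for all forward linear waves $v$ and backward linear waves $w$. We take for $v$ a thin pulse, so that $v^k$ concentrates on a light ray $\gamma$. Then a weighted integral of $Fw$ along $\gamma$ vanishes. Next we take for $w$ a pulse whose front crosses $\gamma$ just after the \emph{first} point of the support of $F|_\gamma$. Beyond the front $w$ vanishes, and before that first point $F$ vanishes. On the short arc in between, the pulse dominates its own tail. This forces $F=0$ on the arc, a contradiction.

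Section \ref{wellposed} solves \eqref{maineq} for the data we need. Section \ref{recovery} constructs the waves and proves Theorem \ref{main}. Section \ref{discussion} compares the proof with the earlier ones.

\section{Well-posedness for small Neumann data}\label{wellposed}

Fix an integer $m>(n+1)/2$. Let $X$ be the space of functions in $H^m(\Omega)$ which remain of class $H^m$ when extended by zero to $t\leq0$. It is an algebra of bounded continuous functions. We call $P\subset\Omega$ a \emph{past set} if $x\in\Omega$ and $x\leq p\in P$ imply $x\in P$.

We use two classical facts about the linear Neumann problem. First, for $S\in X$ there is a unique $QS\in X$ with $\square_gQS=S$ and $\partial_\nu QS=0$, and $Q$ is bounded on $X$. (See \cite{I1,I2} for Euclidean domains; compact manifolds follow by localization.) Second, the energy inequality and finite speed of propagation give, for every past set $P$,
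\begin{equation}\label{energy}
\|u\|_{L^2(P)}\leq C\|\square_gu\|_{L^2(P)}\qquad\text{if }u\in X,\ \partial_\nu u=0.
\end{equation}

Every $f$ in Theorem \ref{main} equals $\partial_\nu v$ for some $v\in X$ with $\square_gv=0$: take $v=v_0-Q\square_gv_0$, where $v_0$ is smooth, vanishes near $t=0$, and has $\partial_\nu v_0=f$.

\begin{lemma}\label{forward}
Let $v\in X$ and $\square_gv=0$. For small $\epsilon>0$, problem \eqref{maineq} with $f=\epsilon\partial_\nu v$ has a unique small solution $u\in X$, and $\|u-\epsilon v\|_{L^\infty(\Omega)}\leq C\epsilon^2$.
\end{lemma}

\begin{proof}
The problem is equivalent to $u=\epsilon v-QH(\cdot,u)$. Since $H$ and $\partial_zH$ vanish at $z=0$, the product and composition estimates in $H^m$ give
\[
\|H(\cdot,u)-H(\cdot,u')\|_{H^m}\leq C\bigl(\|u\|_{H^m}+\|u'\|_{H^m}\bigr)\|u-u'\|_{H^m}
\]
for small $u,u'\in X$. Hence $u\mapsto\epsilon v-QH(\cdot,u)$ is a contraction of a fixed small ball in $X$. Its fixed point is $\mathcal O(\epsilon)$, and so $u-\epsilon v=\mathcal O(\epsilon^2)$ in $X$.
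\end{proof}

\section{Recovery using progressing waves}\label{recovery}

As in \cite{HUZ}, we let $\widetilde N$ be the double of $N$ and extend $g$ to a metric of the form \eqref{metric} on $\widetilde M=\R\times\widetilde N$. Since $\widetilde N$ is closed, $\widetilde M$ is globally hyperbolic, and $t$ increases strictly from $-\infty$ to $\infty$ along each maximal future null geodesic. Put
\[
\widetilde\Omega=(0,T)\times\widetilde N,\qquad E=\widetilde\Omega\setminus\Omega.
\]
All our waves will have sources in the open set $E$.

\subsection{Notation and preliminaries}

From now on causal relations refer to $\widetilde M$, and past sets in $\widetilde M$ are defined as in $\Omega$. We write $p\ll q$ if a future timelike curve runs from $p$ to $q$. Null vectors are nonzero by convention. We need two facts from \cite[Chapter 14, Proposition 10.46 and Theorem 10.51]{ON}.
\begin{enumerate}
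\item[(a)] The relation $\ll$ is open and the relation $\leq$ is closed. If $p\leq q\ll r$ or $p\ll q\leq r$, then $p\ll r$.
\item[(b)] If $p\not\ll q$, then every piecewise smooth future causal curve from $p$ to $q$ is, up to parametrization, an unbroken null geodesic with no point conjugate to $p$ before $q$.
\end{enumerate}
By (a), the sets $J^\pm(E)$ are open and contain $\Sigma$. A causal curve between $\Omega$ and $E$ must meet $\Sigma$. Therefore
\begin{equation}\label{U}
\U=\Omega\cap J^+(E)\cap J^-(E),
\end{equation}
and in particular $\U$ is relatively open in $M$.

Let $G_+$ and $G_-$ be the forward and backward inverses of $\square_g$ on $\widetilde M$ \cite[Chapter 3]{BGP}. For $S\in\Cc(\widetilde\Omega)$, the function $G_\pm S$ is smooth and supported in $J^\pm(\supp S)$, and $\square_gG_\pm S=G_\pm\square_gS=S$. The energy estimate and the Sobolev embedding give
\begin{equation}\label{green}
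\|G_\pm S\|_{L^\infty(\widetilde\Omega)}\leq C\|G_\pm S\|_{H^m(\widetilde\Omega)}\leq C'\|S\|_{H^{m-1}(\widetilde\Omega)}.
\end{equation}
The spaces of forward and backward waves are
\[
\mathcal W_\pm=\{G_\pm S:S\in\Cc(E)\}.
\]
Their elements solve the homogeneous wave equation on $M$. Forward waves vanish near $t=0$ and outside $J^+(E)$. Backward waves vanish near $t=T$ and outside $J^-(E)$.

\subsection{An integral identity}

\begin{proposition}\label{identity}
Under the hypothesis of Theorem \ref{main}, let $k\geq2$ and suppose that $h_l^{(1)}=h_l^{(2)}$ in $\U$ for $2\leq l<k$. Then $F=h_k^{(1)}-h_k^{(2)}$ satisfies
\begin{equation}\label{orth}
\int_\Omega Fv^kw\,\dd V_g=0\qquad\text{for all }v\in\mathcal W_+,\ w\in\mathcal W_-.
\end{equation}
\end{proposition}

\begin{proof}
Let $u^{(j)}=\epsilon v+\mathcal O(\epsilon^2)$ be the solutions from Lemma \ref{forward}. On the past set $P_0=\Omega\setminus J^+(E)$ we have $v=0$. Applying \eqref{energy} to $u^{(2)}-\epsilon v$ gives $\|u^{(2)}\|_{L^2(P_0)}\leq C\epsilon\|u^{(2)}\|_{L^2(P_0)}$, so $u^{(2)}=0$ almost everywhere on $P_0$ for small $\epsilon$.

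The past set $P=\Omega\cap J^-(E)$ lies in $\U\cup P_0$ by \eqref{U}. Taylor's formula therefore gives, almost everywhere on $P$,
\[
H^{(1)}(x,u^{(2)})-H^{(2)}(x,u^{(2)})=\epsilon^kFv^k+\mathcal O(\epsilon^{k+1}).
\]
Put $d=u^{(1)}-u^{(2)}$. Since $|H^{(1)}(x,u^{(1)})-H^{(1)}(x,u^{(2)})|\leq C\epsilon|d|$, we obtain
\[
|\square_gd+\epsilon^kFv^k|\leq C\epsilon|d|+C\epsilon^{k+1}\qquad\text{almost everywhere on }P.
\]
As $\partial_\nu d=0$, estimate \eqref{energy} yields $\|d\|_{L^2(P)}=\mathcal O(\epsilon^k)$. Hence $\epsilon^{-k}\square_gd\to-Fv^k$ in $L^2(P)$.

By hypothesis, $d=0$ on $\Sigma$ as well. Moreover $d$ has zero initial data and $w$ vanishes near $t=T$, so Green's formula gives $\int_\Omega w\,\square_gd\,\dd V_g=0$. Since $w=0$ on $\Omega\setminus P$, we may divide by $\epsilon^k$ and let $\epsilon\to0$.
\end{proof}

\subsection{Construction of progressing waves}

Our phase is the time of earliest arrival at a point $y\in\widetilde N$ (cf.\ \cite{KLU}),
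\[
\phi_y(x)=\inf\{\tau\in\R:x\leq(\tau,y)\}\in[t(x),\infty].
\]
By (a), each set $\{\phi_y\leq c\}=J^-((c,y))$ is a closed past set. Thus $\phi_y$ is lower semicontinuous and is nondecreasing along future causal curves. If $\phi_y(x)<\infty$, then $x\not\ll(\phi_y(x),y)$, so by (b) these two points coincide or are joined by a null geodesic. In Minkowski space, $\phi_y=t+|x'-y|$.

The next lemma rests on the familiar fact that an optimal geodesic, once slightly shortened, has no cut point.

\begin{lemma}\label{phase}
Let $q\in\Omega\cap J^-(E)$ and let $\zeta\in T_q\widetilde M$ be null. There is a future null geodesic $\sigma:[0,1]\to\widetilde M$ from $q$ to a point $p=(\tau,y)\in E$, with $\dot\sigma(0)$ not parallel to $\zeta$, such that $\phi_y$ is smooth with null gradient near $\sigma([0,1))$. On $\sigma([0,1))$ we have $\phi_y=\tau$, and $\nabla\phi_y$ is tangent to $\sigma$.
\end{lemma}

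\begin{proof}
The maximal geodesic tangent to $\zeta$ projects to a set of measure zero in $\widetilde N$, because $n\geq2$. So the nonempty open set $\{x\in E:q\ll x\}$ contains a point $(\tau_1,y_1)$ with $y_1$ outside this projection. Then $p_1=(\phi_{y_1}(q),y_1)$ lies in $E$, we have $q\not\ll p_1$, and a null geodesic $\sigma$ runs from $q$ to $p_1$. It is not tangent to $\zeta$. Choose $p=(\tau,y)\in E$ on $\sigma$ slightly before $p_1$, and parametrize so that $\sigma(0)=q$ and $\sigma(1)=p$.

Fix $x_0=\sigma(s)$ with $0\leq s<1$, and put $\xi_0=(1-s)\dot\sigma(s)$. By (a), $x_0\not\ll p_1$. Hence $\phi_y(x_0)=\tau$, and by (b) the point $p$ is not conjugate to $x_0$. Also, $\xi_0$ is the only future null vector with $\exp_{x_0}\xi_0=p$, since another one would give a broken causal curve from $x_0$ to $p_1$.

By the inverse function theorem, for $(x,r)$ near $(x_0,\tau)$ there is a unique $\xi(x,r)\in T_x\widetilde M$ near $\xi_0$ with $\exp_x\xi(x,r)=(r,y)$, and it is smooth in $(x,r)$. Put $\Gamma=\frac12g(\xi,\xi)$. The first variation formula gives
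\[
\nabla_x\Gamma=-\xi,\qquad\partial_r\Gamma(x_0,\tau)=(1-s)\,g(\dot\sigma(1),\partial_t)\neq0.
\]
So near $(x_0,\tau)$ the zero set of $\Gamma$ is a smooth graph $r=\tilde\phi(x)$. The gradient $\nabla\tilde\phi=\xi/\partial_r\Gamma$ is null, and is tangent to $\sigma$ at $x_0$. Since $\xi$ is future null on the graph, $\phi_y\leq\tilde\phi$.

It remains to show that $\phi_y=\tilde\phi$ near $x_0$. Suppose that $x_i\to x_0$ and $r_i:=\phi_y(x_i)<\tilde\phi(x_i)$. Lower semicontinuity gives $r_i\to\tau$. For large $i$ write $(r_i,y)=\exp_{x_i}\xi_i$ with $\xi_i$ future null, and pass to a subsequence along which the directions of the $\xi_i$ converge. The geodesic in the limiting direction crosses $\{t=\tau\}$ transversally, and $t$ is increasing along all these geodesics. Hence the $\xi_i$ themselves converge to a future null vector whose exponential is $p$, that is, to $\xi_0$. For large $i$ this means $\xi_i=\xi(x_i,r_i)$, so $\Gamma(x_i,r_i)=0$ and $r_i=\tilde\phi(x_i)$, a contradiction.
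\end{proof}

\textbf{Ray coordinates.} Keep the notation of Lemma \ref{phase} and put $\phi=\phi_y$. Since $\nabla\phi$ is null, $\phi$ has nonzero differential on the slice $\{t=t(q)\}$. Choose coordinates $\theta=(\theta_1,\dots,\theta_n)$ on this slice near $q$, with $\theta_1=\phi$, and transport them by the flow of the multiple $L$ of $\nabla\phi$ with $Lt=1$. The flow line through $q$ follows $\sigma$ into $E$. So for a small ball $B$ we obtain coordinates $(t,\theta)$ on an open tube
\[
\mathcal V=I\times B\ni q,
\]
where $I\subset(0,T)$ is an open interval containing times $t_0<t(q)<t_1$ such that $\mathcal V\cap\{t\geq t_1\}\subset E$. On $\mathcal V$ we have $\phi=\theta_1\in(0,T)$, because $L\phi=0$. The \emph{rays} $t\mapsto(t,\theta)$ are future null curves.

We now apply the progressing wave expansion \cite{Fr}. What matters is that the error is controlled by the $L^1$ norm of the profile. Functions supported in $\mathcal V$ are extended by zero.

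\begin{proposition}\label{waves}
There is $a\in\mathcal C^\infty(\mathcal V)$, equal to $1$ for $t=t(q)$ and to $0$ for $t$ outside a compact subset of $I$, with the following property. For all $b\in\Cc(B)$ and $\psi\in\Cc((0,T))$ there is $w\in\mathcal W_-$ such that
\begin{equation}\label{back}
|w-a\,b(\theta)\psi(\phi)|\leq C_b\|\psi\|_{L^1}\qquad\text{on }\widetilde\Omega\setminus J^-(\{t_0\}\times\supp b),
\end{equation}
with $C_b$ independent of $\psi$. If $\supp\psi\subset(0,c]$, then $\supp w\subset\{\phi\leq c\}$.
\end{proposition}

\begin{proof}
The operator $\mathcal Tu=2g(\nabla\phi,\nabla u)+(\square_g\phi)u$ is a nondegenerate first order ordinary differential operator along the rays. Solve $\mathcal T\alpha=0$ with $\alpha=1$ at $t=t(q)$, and put $a_0=\alpha\,b(\theta)$, so that $\mathcal Ta_0=0$. For $j=1,\dots,m$ solve $\mathcal Ta_j=-\square_ga_{j-1}$ with $a_j=0$ at $t=t(q)$. All the $a_j$ are supported in $I\times\supp b$.

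Put $\psi_0=\psi$ and $\psi_j(r)=-\int_r^T\psi_{j-1}$. Then
\begin{equation}\label{primitives}
\psi_j'=\psi_{j-1},\qquad|\psi_j|\leq T^{j-1}\|\psi\|_{L^1}\quad\text{on }(0,T),\qquad j\geq1.
\end{equation}
Since $\nabla\phi$ is null, $\square_g(a_j\psi_j(\phi))=\psi_j'(\phi)\mathcal Ta_j+\psi_j(\phi)\square_ga_j$. The sum over $j$ telescopes:
\[
W=\sum_{j=0}^ma_j\psi_j(\phi)\qquad\text{satisfies}\qquad\square_gW=\psi_m(\phi)\,\square_ga_m.
\]

Take $\chi=\chi(t)\in\Cc(I)$ equal to $1$ near $[t_0,t_1]$, and set $a=\chi\alpha$. Write $[\square_g,\chi]W=S_0+S_1$, with $S_0$ supported in $\{t<t_0\}$ and $S_1$ in $\{t>t_1\}$. Then $S_1\in\Cc(E)$, and we define
\[
w=G_-S_1=\chi W-G_-(\chi\square_gW)-G_-S_0.
\]
By \eqref{primitives}, $\chi W$ differs from $ab\,\psi(\phi)$ by at most $C_b\|\psi\|_{L^1}$. The derivatives of $\chi\square_gW$ of order at most $m-1$ involve only $\psi_1,\dots,\psi_m$, so \eqref{green} bounds the second term in the same way. The third term is supported in $J^-(\{t_0\}\times\supp b)$, because the rays are causal. This proves \eqref{back}.

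If $\supp\psi\subset(0,c]$, then every $\psi_j$ vanishes beyond $c$. So $S_1$ is supported in the closed past set $\{\phi\leq c\}$, and hence so is $w$.
\end{proof}

Reversing time by $t\mapsto T-t$ gives forward waves. Namely, each $q\in\Omega\cap J^+(E)$ has a tube $I\times B$ of future null rays, an amplitude $a$ as above, and a time $t_0\in I$, now with $t_0>t(q)$, such that for all $b$ and $\psi$ some $v\in\mathcal W_+$ satisfies
\begin{equation}\label{forw}
|v-a\,b(\theta)\psi(\theta_1)|\leq C_b\|\psi\|_{L^1}\qquad\text{on }\widetilde\Omega\setminus J^+(\{t_0\}\times\supp b).
\end{equation}

\subsection{Recovery of \texorpdfstring{$h_k$, $k\geq2$}{hk for k at least 2}}

\begin{proposition}\label{density}
Let $k\geq2$. If $F\in\mathcal C([0,T]\times N)$ satisfies \eqref{orth}, then $F=0$ in $\U$.
\end{proposition}

\begin{proof}
Suppose not. Then $F(q)\neq0$ at some $q\in\U\setminus\partial M$. Extend $F$ by zero to $E$, and take the forward tube $I\times B$ at $q$, with $a$ and $t_0>t(q)$ as in \eqref{forw}. On this tube define $\mu$ by
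\[
Fa^k\,\dd V_g=\mu(t,\theta)\,\dd t\,\dd\theta.
\]
It is locally bounded, continuous off $\partial M$, and zero for $t$ outside a compact subset of $I$.

By Fubini's theorem, almost every ray lies in $\partial M$ only for a set of times of measure zero. Choose such a ray $\gamma(t)=(t,\theta^*)$, so close to $q$ that $\gamma(t(q))\in\U\setminus\partial M$ and $F(\gamma(t(q)))\neq0$. Then $\mu_*(t)=\mu(t,\theta^*)$ is bounded, compactly supported in $I$, and nonzero near $t(q)$.

\smallskip
\textbf{Step 1: concentration on the ray.} We claim that
\begin{equation}\label{ray}
\int_I\mu_*(t)\,w(\gamma(t))\,\dd t=0
\end{equation}
whenever $w\in\mathcal W_-$ is supported in a closed past set $P$ with $\gamma(t_0)\notin P$.

The function $R(\theta)=\int_I\mu w\,\dd t$ is continuous at $\theta^*$, by dominated convergence and the choice of $\gamma$. Suppose that $R(\theta^*)\neq0$. After scaling $w$ we have $R\geq1$ near $\theta^*$. Choose $b\geq0$ with $b(\theta^*)=1$ and with support so small that $R\geq1$ on it and $\{t_0\}\times\supp b$ misses $P$. As $P$ is a past set, $J^+(\{t_0\}\times\supp b)$ also misses $P$. So \eqref{forw} holds on $P\cap\Omega$.

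Fix $0\leq\rho\in\Cc(\R)$ with $\int\rho^k=1$. For small $\lambda>0$ let $v_\lambda\in\mathcal W_+$ be the wave with profile
\[
\psi^\lambda(r)=\lambda^{-1/k}\rho\bigl((r-\theta_1^*)/\lambda\bigr).
\]
We have $\|\psi^\lambda\|_{L^k}=1$, while $\|\psi^\lambda\|_{L^1}=C\lambda^{1-1/k}\to0$. Thus $V_\lambda=ab\,\psi^\lambda(\theta_1)$ is bounded in $L^k$, and $v_\lambda-V_\lambda\to0$ uniformly on $P\cap\Omega$. By H\"older's inequality, $v_\lambda^k-V_\lambda^k\to0$ in $L^1(P\cap\Omega)$. Writing $\theta=(\theta_1,\theta')$, we deduce from \eqref{orth} that
\[
0=\lim_{\lambda\to0}\int_\Omega FV_\lambda^kw\,\dd V_g=\lim_{\lambda\to0}\int_BR\,b^k\,\psi^\lambda(\theta_1)^k\,\dd\theta\geq\int b(\theta_1^*,\theta')^k\,\dd\theta'>0.
\]
This contradiction proves \eqref{ray}.

\smallskip
\textbf{Step 2: the first point of the support.} Let $s\in I$ be the minimum of the essential support of $\mu_*$, and let $q_0=\gamma(s)$. Then $s\leq t(q)<t_0$. We have $q_0\in\Omega$, because $F$ vanishes on the open set $E$. We also have $q_0\in J^-(E)$, because $q_0\leq\gamma(t(q))\in\U$.

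Apply Lemma \ref{phase} and Proposition \ref{waves} at $q_0$, with $\zeta=\dot\gamma(s)$. This gives a phase $\phi$ and a second tube. On that tube fix a cutoff $b$ equal to $1$ at $q_0$, and denote the resulting amplitude $ab$ in \eqref{back} by $A$, so that $A(q_0)=1$. The set excluded in \eqref{back} lies in $\{t<s\}$.

The function $\ell=\phi\circ\gamma$ is nondecreasing on all of $I$ and smooth near $s$. Null vectors which are not parallel are never orthogonal, so $\ell'(s)=g(\nabla\phi,\dot\gamma(s))$ is nonzero, and hence positive. Fix $\delta_0\in(0,t_0-s)$ so small that $\gamma([s,s+\delta_0])$ lies in the second tube, with $\ell'>0$ and $A\circ\gamma>0$ on $[s,s+\delta_0]$.

Let $0<\delta<\delta_0$ and $\eta\in\Cc((s,s+\delta))$. Put $c=\ell(s+\delta)$, and define $\psi\in\Cc((\ell(s),c))$ by
\[
A(\gamma(t))\,\psi(\ell(t))=\eta(t),\qquad s<t<s+\delta.
\]
Then $\|\psi\|_{L^1}\leq C\|\eta\|_{L^1}$. Here and below, $C$ is independent of $\delta$ and $\eta$. By \eqref{back}, the wave $w\in\mathcal W_-$ with profile $\psi$ satisfies
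\[
|w(\gamma(t))-\eta(t)|\leq C\|\eta\|_{L^1},\qquad s<t<s+\delta.
\]
It is supported in the closed past set $\{\phi\leq c\}$. By monotonicity of $\ell$, this set contains no point $\gamma(t)$ with $t>s+\delta$, and in particular it does not contain $\gamma(t_0)$. So \eqref{ray} applies. Its integrand vanishes for $t>s+\delta$, and for almost every $t<s$ by the choice of $s$. Therefore
\[
\Bigl|\int_s^{s+\delta}\mu_*\eta\,\dd t\Bigr|=\Bigl|\int_s^{s+\delta}\mu_*\,(\eta-w\circ\gamma)\,\dd t\Bigr|\leq C\delta\,\|\eta\|_{L^1}\|\mu_*\|_{L^\infty(s,s+\delta)}.
\]
Taking the supremum over $\eta$ with $\|\eta\|_{L^1}=1$ gives
\[
\|\mu_*\|_{L^\infty(s,s+\delta)}\leq C\delta\,\|\mu_*\|_{L^\infty(s,s+\delta)}.
\]
If $C\delta<1$, then $\mu_*=0$ almost everywhere on $(s,s+\delta)$. This contradicts the definition of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\geq2$ and suppose that the coefficients of order less than $k$ agree in $\U$; for $k=2$ this assumes nothing. By Proposition \ref{identity}, $F=h_k^{(1)}-h_k^{(2)}$ satisfies \eqref{orth}. By Proposition \ref{density}, $F=0$ in $\U$. The theorem follows by induction.
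\end{proof}

\section{Discussion}\label{discussion}

The proofs in \cite{HUZ,LLPoT,CLZ} isolate a point by means of a linear relation among null covectors in different directions. Such a relation needs at least three incoming waves and one outgoing wave. For that reason $h_2$ is seen there only through iterated interactions, first as a square, and its sign requires another linearization. The pulses in Step 1 do not oscillate, so no such relation is needed, and each $h_k$ is found in the term of order $\epsilon^k$, where it enters linearly. The only outside results we have used are the basic theory of linear wave equations and Sobolev spaces, and the causality facts (a) and (b). No reflected wave is analyzed, which is why the shape of the boundary plays no role.

The equality of the maps was used only to remove the boundary term in Green's formula. Hence, if $\Lambda^{(1)}(\epsilon f)-\Lambda^{(2)}(\epsilon f)=o(\epsilon^K)$ in $L^2(\Sigma)$ for each $f$, the same proof shows that $h_2,\dots,h_K$ agree in $\U$. In particular, the second linearization alone determines $h_2$. This is consistent with the fact, recalled in \cite{HUZ}, that two conormal waves create no new propagating singularities: we use the whole response and not only its singularities. For $k=2$, Proposition \ref{density} is a completeness statement for products of three solutions, a type of problem described in \cite[Section 1.1]{LLPoT} as not known to be solvable in general.

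Two further precedents should be mentioned. S\'a Barreto and Stefanov \cite{SS} used the zeroth harmonic generated by an even nonlinearity to recover its coefficient in flat space. In \cite{LLPT2}, backward waves separate finitely many causally ordered points, and the Volterra type estimate of Step 2 can be viewed as a continuous counterpart of that device.

The argument requires the metric to be known, and as written it gives no stability estimate. It also says nothing about a linear term $h_1u$, since Step 1 needs $\lambda^{1-1/k}\to0$.

\end{document}
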